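\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathds 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Length-independent qubit rates in quantum wires]{Length-independent qubit rates in\\ Heisenberg and Hubbard quantum wires}
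\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform spin chain can serve as a quantum wire between two parties who control only its end sites. Yadsan-Appleby and Osborne obtained a rate of order $N^{-1/3}$ qubits per unit time for a wire of $N$ sites, and raised the question whether a constant rate is possible. We prove that it is, at any interaction strength, for every nearest neighbor chain whose energy current overlaps with a local conserved charge. This includes the spin-$\frac12$ Heisenberg and XYZ chains and the Hubbard chain. The optimal time for sending $n$ qubits is of order $n+N$, and the wire may start in an unknown state. For the tight-binding chain we show that the capacity converges to $2/\pi$ qubits per unit time as $N\to\infty$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction.}
Bose \cite{Bose03} proposed to connect quantum registers by a Heisenberg chain with fixed, uniform couplings. The sender acts on the first spin, the receiver acts on the last one, and the dynamics of the chain carries the message. The main obstacle for a single qubit is dispersion. It can be overcome by encoding in wave packets \cite{OL04,Has05}, by using two chains \cite{BB05}, or by giving the receiver a quantum memory \cite{GB06}. We refer to \cite{Bose07} for a review.

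For long messages the relevant quantity is the number of qubits transmitted per unit time \cite{OL04,RGF06}. If each qubit has to leave a wire of $N$ sites before the next one enters, this rate is at most of order $N^{-1}$. Kay \cite{Kay06} reached $N^{-1/2}$ with engineered couplings. Yadsan-Appleby and Osborne \cite{YO12} reached $N^{-1/3}$ for uniform chains, using a train of wave packets which stay too far apart to interact. They treat the tight-binding chain, spinless fermions with nearest neighbor interaction (the Jordan--Wigner form of the XXZ chain), and the Hubbard chain. To our knowledge, $N^{-1/3}$ is the best rate known for the Heisenberg chain. The possibility of a rate independent of $N$ is left open in \cite{YO12}. It is suggested there that overlapping wave packets may achieve it for free fermions, but that interactions are likely to spoil such a scheme. Indeed, a constant rate calls for excitations at positive density, and each of them then undergoes a number of collisions proportional to $N$.

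In this work we show that a constant rate is achievable in all of these models. More precisely, $n$ qubits can be sent in a time of order $n+N$ with an exponentially small error, and this order is optimal. For the tight-binding chain we also determine the exact capacity of a long wire.

Our method for interacting chains does not follow individual excitations. We prove that the receiver can \emph{cool} the sender through the wire at a constant rate, and we convert the cooling into communication. Links between entropy flow and information flow are well known, see Pendry \cite{Pen83} for non-interacting channels and Devetak \cite{Dev06} for independent uses of an isometry. The mechanism behind the cooling is the ballistic heat transport predicted by Zotos, Naef and Prelov\v sek \cite{ZNP97} from Mazur's inequality \cite{Maz69}. Doyon \cite{Doy15} derived a lower bound on the mean current between two half-chains at different temperatures, assuming the existence of a steady state and a regularity condition. We use his idea of integrating a second continuity equation across the light cone, but we need an unconditional estimate which holds up to an exponentially small probability. The memory of the wire is handled by the codes of Knill, Laflamme and Viola \cite{KLV00}. Giovannetti, Burgarth and Mancini \cite{GBM09} used these codes for the same purpose, see also \cite{KW05}.

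\subsection{Spin chains as quantum wires.}\label{sec:model}
Let $d\ge2$ and attach a copy of $\CC^d$ to each site of $\Z$. We write $\tau$ for the normalized trace, and $y_x$ for the translate by $x$ of a finitely supported operator $y=y_0$. Fix a traceless self-adjoint operator $h$ acting on the sites $0$ and $1$. The Hamiltonian of a finite interval $I$ is
\[
H_I=\sum_{x:\ x,\,x+1\in I}h_x .
\]
The \emph{wire} is the interval $W=\{1,\dots,N\}$ with $N\ge2$, and its Hilbert space is $\cW=(\CC^d)^{\otimes N}$.

The sender Alice and the receiver Bob each own a finite-dimensional quantum system, which contains a message register of $n$ qubits. A \emph{protocol of duration $t$} consists of a pure initial state for Bob's system, a pure initial state for the part of Alice's system outside her message register, and a Hamiltonian
\begin{equation}\label{eq:protocol}
H_W+V_{\rm A}(s)+V_{\rm B}(s),\qquad 0\le s\le t .
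\end{equation}
Here $V_{\rm A}(s)$ acts on Alice's system and site $1$, and $V_{\rm B}(s)$ acts on Bob's system and site $N$. Both are piecewise constant in $s$ and otherwise arbitrary. There is no shared entanglement and no classical side channel.

The protocol has \emph{error at most $\varepsilon$} if the following holds for every initial state of the wire. Whenever Alice's message register and a reference system start in a pure state $\psi$, the final state $\sigma$ of Bob's message register and the reference satisfies $\langle\psi,\sigma\psi\rangle\ge1-\varepsilon$. We denote by $t_*(n,N,\varepsilon)$ the infimum of the durations of such protocols. The \emph{capacity} of the wire, in qubits per unit time, is
\[
Q_N=\lim_{\varepsilon\to0}\,\liminf_{n\to\infty}\frac{n}{t_*(n,N,\varepsilon)} .
\]

The energy current $j_x=i[h_{x-1},h_x]$ satisfies $i\sum_y[h_y,h_x]=j_x-j_{x+1}$. Our hypothesis is the criterion of \cite{ZNP97} at infinite temperature.

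\begin{definition}\label{def:ballistic}
The interaction $h$ is \emph{ballistic} if there are finitely supported, traceless, self-adjoint operators $q$ and $k$ such that
\begin{equation}\label{eq:ballistic}
i\sum_{y\in\Z}[h_y,q_x]=k_x-k_{x+1}\qquad\text{and}\qquad \kappa:=\sum_{x\in\Z}\tau(j_xq_0)>0 .
\end{equation}
\end{definition}

An operator $k$ as in \eqref{eq:ballistic} exists whenever $\sum_xq_x$ commutes with the Hamiltonian on all long rings. To see this, expand $i\sum_y[h_y,q_0]$ in products of traceless self-adjoint one-site basis operators. The coefficients in each translation class add up to zero, so the commutator is a real linear combination of differences of neighboring translates. For fermions one uses products of Majorana operators instead.

The conservation laws in the following examples are classical \cite{Lus76,Sha86} and are collected in \cite{ZNP97}.
\begin{enumerate}[(i)]
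\item For the XYZ chain, $h=\sum_{a=1}^3J_a\,\sigma^a\otimes\sigma^a$, the total energy current is conserved. We take $q=j=2\sum_{a,b,c}\epsilon_{abc}J_aJ_c\,\sigma^a\otimes\sigma^b\otimes\sigma^c$ and find
\[
\kappa=8\,(J_1^2J_2^2+J_2^2J_3^2+J_3^2J_1^2).
\]
Thus $h$ is ballistic if at least two couplings are nonzero. This covers the Heisenberg ferromagnet and antiferromagnet. If $J_1=J_2\neq0$, the same $q$ works in a uniform field along the third axis.
\item For the $SU(d)$ Heisenberg chain, $h$ is the swap of two sites minus $1/d$. Again $q=j$ is admissible, and $\kappa=\tau(j_0^2)>0$.
\item The Hubbard chain is a chain with $d=4$ after a Jordan--Wigner transformation. Its energy current is $j=j'+j''$, where $j'$ is a next-nearest neighbor hopping and $j''$ is a density-dependent nearest neighbor hopping. The density $q=j'+2j''$ is conserved \cite[Eq.~(17) and below]{ZNP97}. Since $j'$ is orthogonal to all translates of $j''$, we have $\kappa\ge\tau(j'^2)>0$ for nonzero hopping and any on-site interaction.
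\end{enumerate}

\subsection{Main results.}
Our first theorem determines the optimal transmission time up to constants.

\begin{theorem}\label{thm:main}
Let $h$ be ballistic. There are constants $c,C>0$, depending only on $h$, such that for all $n\ge1$, $N\ge2$ and $0<\varepsilon\le\frac14$,
\begin{equation}\label{eq:main}
c\,(n+N)\ \le\ t_*(n,N,\varepsilon)\ \le\ C\Big(n+N+\log\frac1\varepsilon\Big).
\end{equation}
In particular, $1/C\le Q_N\le 1/c$ for all $N\ge2$.
\end{theorem}

For the tight-binding chain with unit hopping, which is the main model of \cite{YO12}, we obtain the sharp constant.

\begin{theorem}\label{thm:free}
Let $d=2$ and $h=\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^+$. Then $Q_N\ge2/\pi$ for all $N\ge2$, and
\[
\lim_{N\to\infty}Q_N=\frac2\pi .
\]
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}.

\begin{remark}
\begin{enumerate}[(a)]
\item The error refers to the whole message, and the wire is never reset. In \cite{YO12} the error is measured qubit by qubit, and the wire starts in the vacuum and is returned to it from time to time. Our lower bounds on $t_*$ use only one product state of the wire, so they remain valid if the wire is known to start in the vacuum.
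\item Our protocols touch the end sites only through copies of the interaction $h$. All other operations take place inside the two laboratories. As usual for capacities, we do not count the computational cost of these operations, and we do not claim that the encoder and the decoder are efficient.
\item For XYZ chains the hypothesis is also necessary. Suppose that only $J_a$ is nonzero and $N\ge3$. Then $\sigma_2^a$ commutes with \eqref{eq:protocol}, and in each of its eigenspaces the two sides evolve independently. Hence $Q_N=0$.
\item We do not determine $\lim_NQ_N$ for an interacting chain, and we make no claim about chains which are not ballistic.
\end{enumerate}
\end{remark}

\subsection{Heuristics.}
Alice and Bob can prolong the wire inside their laboratories, an idea which goes back to the virtual spins of Haselgrove \cite{Has05}. Let Alice fill her part with arbitrary data, so that it is at infinite temperature, and let Bob prepare his part at inverse temperature $\beta>0$. Far from the junction, the mean current of the charge $q$ is $0$ on the left and about $-\kappa\beta$ on the right. A charge of order $\kappa\beta T$ therefore accumulates around the junction in time $T$, and the state moves macroscopically away from the initial one.

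The initial state has maximal entropy for the given energies of the two halves, and the total entropy is conserved. Hence an energy of order $T$ must have crossed the junction. Alice's part then has an atypical energy, so she can compress it and free a number of qubits proportional to $T$. She fills these with new data and repeats. After many rounds, nearly all of the data must be in Bob's laboratory.

The value $2/\pi$ in Theorem \ref{thm:free} is the bandwidth $4$ divided by $2\pi$. This is the number of fermionic modes passing a point per unit time, in agreement with the mode counting of \cite{Pen83}.

\subsection{Organization of the article and strategy of proof.}
In Section \ref{sec:reduction} we show that any procedure which maps a subspace of Alice's system into a much smaller one yields a communication protocol. Section \ref{sec:cooling} contains the main estimate, which provides such a procedure for ballistic chains. In Section \ref{sec:proofs} we combine the two, prove the lower bounds on the time, and treat the tight-binding chain. Standard high-temperature estimates are proved in Appendix \ref{app}.

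\medskip
\noindent{\bf Notation.}
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms defined with the unnormalized trace $\Tr$. Spectral projections are written as $\one(Y>u)$ and so on, and $P_{\cE}$ is the orthogonal projection onto a subspace $\cE$. Identity factors in tensor products are omitted. The positive constants $c$ and $C$ may change from line to line.

We use the Lieb--Robinson bound \cite{LR72,NSY19} in the following form. Consider a finite chain with nearest neighbor interactions of norm at most $\|h\|$ and arbitrary time-dependent on-site terms, which are removed by passing to the interaction picture. If $y$ and $y'$ are supported on intervals of bounded length at distance $D\ge1$, then the Heisenberg evolution satisfies
\begin{equation}\label{eq:LR}
\|[y(t),y']\|\le C\|y\|\|y'\|\,e^{v|t|-D}.
\end{equation}
Here $v$ depends only on $\|h\|$, and $C$ depends only on the lengths of the intervals.

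\section{Reduction to a cooling problem}\label{sec:reduction}

\subsection{Codes for a small environment}
The following lemma is due to Knill, Laflamme and Viola \cite{KLV00}. We recall the short proof.

\begin{lemma}\label{lem:code}
Let $\Theta_1,\dots,\Theta_g:\mathcal H\to\mathcal H'$ be linear maps between finite-dimensional Hilbert spaces, and let $\dim\mathcal H\ge6\cdot2^ng^4$. Then there is an isometry $\iota:\CC^{2^n}\to\mathcal H$ such that every $\iota^*\Theta_\nu^*\Theta_\mu\iota$ is a multiple $\lambda_{\nu\mu}$ of the identity.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_D$ be a self-adjoint basis of the span of the identity and the operators $\Theta_\nu^*\Theta_\mu$. Then $D\le g^2+1$, so $s=2^n(D+1)$ satisfies $sD\le\dim\mathcal H$. We can therefore choose unit vectors $e_1,\dots,e_s$ successively so that $\langle e_i,X_le_{i'}\rangle=0$ for all $l$ and all $i\ne i'$.

Tverberg's theorem \cite{Tve66} states that any family of at least $(m-1)(D+1)+1$ points of $\mathbb R^D$ can be split into $m$ parts whose convex hulls have a common point. We apply it with $m=2^n$ to the points $(\langle e_i,X_le_i\rangle)_{l\le D}$. This gives disjoint index sets $I_1,\dots,I_{2^n}$ and, on each of them, convex weights $w_i$ representing the common point. The vectors $\sum_{i\in I_a}\sqrt{w_i}\,e_i$ are orthonormal, and the compression of each $X_l$ to their span is a scalar.
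\end{proof}

\subsection{From cooling to communication}
Let $\cA$ and $\cB$ be the Hilbert spaces of systems held by Alice and Bob. A \emph{round of duration $T$} is an evolution under a Hamiltonian of the form \eqref{eq:protocol} for time $T$, in which Bob's system starts in a fixed pure state. It defines an isometry
\[
\cU:\cA\otimes\cW\to\cA\otimes\cW\otimes\cB .
\]

\begin{proposition}\label{prop:pump}
Suppose that a round of duration $T$ and nonzero subspaces $\cS,\cE\subset\cA$ satisfy
\begin{equation}\label{eq:round}
\|(1-P_{\cE})\,\cU P_{\cS}\|\le\eta .
\end{equation}
Let $m$, $R$, $n$ be positive integers with
\begin{equation}\label{eq:count}
m\dim\cE\le\dim\cS\qquad\text{and}\qquad m^R\ge6\cdot2^n\big(d^{2N}\dim\cE\big)^4 .
\end{equation}
Then $n$ qubits can be sent in time $R(T+1)+1$ with error at most $R^2\eta^2$.
\end{proposition}

\begin{proof}
Any unitary inside a laboratory can be carried out in one unit of time. Meanwhile the wire undergoes the unitary $e^{-iH_W}$. We absorb this unitary into the following use of $\cU$, which does not affect \eqref{eq:round}.

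Alice holds $\cA$, initially in a fixed vector of $\cE$, and $R$ registers $\CC^m$. Bob holds $R$ copies of $\cB$. By \eqref{eq:count}, some unitary on $\cA\otimes\CC^m$ maps $\cE\otimes\CC^m$ into $\cS\otimes|0\rangle$. In step $i=1,\dots,R$, Alice applies this unitary to $\cA$ and her $i$-th register. Then the round is run with Bob's $i$-th copy of $\cB$. The $R$ steps define an isometry $\Gamma$ on $\cW\otimes(\CC^m)^{\otimes R}$.

Let $\Gamma'$ be the same product with $P_{\cE}$ inserted after every step. In $\Gamma'$ each round starts with $\cA$ in the subspace $\cS$. A telescoping sum and \eqref{eq:round} thus give
\begin{equation}\label{eq:telescope}
\|\Gamma-\Gamma'\|\le R\eta .
\end{equation}
On the range of $\Gamma'$ all registers are in the state $|0\rangle$, and $\cA$ is in $\cE$. Let $Y_1,\dots,Y_g$ be a basis of the linear maps $\cW\to\cE\otimes\cW$, so that $g=d^{2N}\dim\cE$. Omitting the empty registers, we may write
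\[
\Gamma'=\sum_{\nu=1}^gY_\nu\otimes\Theta_\nu,\qquad \Theta_\nu:(\CC^m)^{\otimes R}\to\cB^{\otimes R}.
\]
By \eqref{eq:count}, Lemma \ref{lem:code} applies to the maps $\Theta_\nu$. As part of her first unitary, Alice encodes the message into the registers by the resulting isometry $\iota$.

The matrix $(\lambda_{\nu\mu})$ is positive semidefinite, so it is the Gram matrix of vectors $\chi_\nu\in\CC^g$. The assignment $\Theta_\nu\iota\psi\mapsto\psi\otimes\chi_\nu$ preserves inner products. Hence Bob can realize it by a unitary on his system with ancillas, which places $\psi$ in his message register. He does so in the last unit of time.

Let the wire start in the pure state $\zeta$. If $\Gamma$ were replaced by $\Gamma'$, the final vector would be $\psi\otimes\sum_\nu Y_\nu\zeta\otimes\chi_\nu$, up to a unitary on the wire. By linearity, this remains true if $\psi$ includes a reference system. By \eqref{eq:telescope}, the component of the true final vector orthogonal to $\psi$ has norm at most $R\eta$. Mixed states of the wire follow by convexity.
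\end{proof}

\section{Analysis of the two-temperature state}\label{sec:cooling}

In this section $h$ is ballistic, and $q$, $k$, $\kappa$ are as in Definition \ref{def:ballistic}. Put $M=\lceil v\rceil+4$ with $v$ from \eqref{eq:LR}. For a large integer $T$ let
\[
L=MT,\qquad A=\{-L+1,\dots,0\},\qquad B=\{1,\dots,L\},\qquad\Lambda=A\cup B .
\]
On the Hilbert space of $\Lambda$ we define
\[
H^0=H_A+H_B,\qquad H=H_\Lambda=H^0+h_0,\qquad U=e^{-iTH},\qquad \rho=Z^{-1}e^{-\beta H_B},
\]
where $Z=\Tr e^{-\beta H_B}$. The state $\rho$ is maximally mixed on $A$ and commutes with $H^0$. We write $\av Y=\Tr\rho Y$ and $Y^\circ=Y-\av Y$. Our goal is the following estimate.

\begin{proposition}\label{prop:cooling}
There are $\beta,c_0,T_0>0$ such that, for every integer $T\ge T_0$, some orthogonal projection $\Pi$ on the Hilbert space of $A$ satisfies
\[
\rank\Pi\le e^{-c_0T}d^L\qquad\text{and}\qquad\Tr\big[(1-\Pi)\,U\rho U^*\big]\le e^{-c_0T}.
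\]
\end{proposition}

\subsection{Accumulation of charge}
Let $\ell=L-2T$. Let $f$ be equal to $1$ for $|x|\le\ell$, equal to $0$ for $|x|\ge\ell+T$, and linear in between. Define
\[
G=\sum_xf(x)q_x,\qquad K=\sum_{x=-\ell-T+1}^{-\ell}k_x-\sum_{x=\ell+1}^{\ell+T}k_x .
\]
For large $T$ all terms are supported away from the ends of $\Lambda$. Summation by parts in \eqref{eq:ballistic} then gives
\begin{equation}\label{eq:HG}
i[H,G]=K/T .
\end{equation}

We call $Y=\sum_{x\in\Lambda}y^{(x)}$ a \emph{local sum} if each $y^{(x)}$ is self-adjoint, has norm at most $b$, and is supported in $[x-r,x+r]\cap\Lambda$. We fix $b$ and the integer $r\ge1$, depending only on $h$, $q$, $k$, so that $H_A$, $H_B$, $G$, $K$, $i[H_B,G]$ and $i[H_B,K]$ are local sums. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:highT}
There are $0<s_0\le\frac12$ and $c,C>0$, independent of $L$, such that the following holds for $0\le\beta\le s_0$, real $s$ with $|s|\le s_0$, and every local sum $Y$:
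\begin{enumerate}[\rm(a)]
\item $\|e^{sH_B}Ye^{-sH_B}-Y-s[H_B,Y]\|\le Cs^2L$;
\item $\|e^{sH^0}Ue^{-sH^0}\|\le C$;
\item $|\av Y-\tau(Y)+\beta\tau(H_BY)|\le C\beta^2L$;
\item $\av{\one(|Y^\circ|>u)}\le2e^{-cu^2/L}$ for $0<u\le L$;
\item $\av{(Y^\circ)^{2p}}^{1/2p}\le C\sqrt{pL}$ for integers $1\le p\le s_0^2L$.
\end{enumerate}
\end{lemma}

We first show that a measurement of $G$ distinguishes $U\rho U^*$ from $\rho$.

\begin{lemma}\label{lem:test}
For every sufficiently small $\beta>0$ and all $T\ge T_0(\beta)$, the projection $F=\one(G^\circ>\kappa\beta T/4)$ satisfies
\[
\Tr[F\rho]\le e^{-2\beta^4T}\qquad\text{and}\qquad\Tr[(1-F)\,U\rho U^*]\le e^{-2\beta^4T}.
\]
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\beta\le s_0$ or on $T$.

\noindent\emph{Step 1. Removing the junction.} By \eqref{eq:HG},
\[
U^*GU=G+\frac1T\int_0^Te^{itH}Ke^{-itH}\,dt .
\]
Duhamel's formula and \eqref{eq:LR} give, for $0\le t\le T$,
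\[
\big\|e^{itH}Ke^{-itH}-e^{itH^0}Ke^{-itH^0}\big\|\le\int_0^t\big\|[h_0,e^{isH^0}Ke^{-isH^0}]\big\|\,ds\le CT^2e^{vT-\ell}.
\]
Since $\ell\ge(v+2)T$, we obtain for large $T$
\begin{equation}\label{eq:decomp}
U^*G^\circ U=\av K+X+\Delta,\qquad X=G^\circ+\frac1T\int_0^Te^{itH^0}K^\circ e^{-itH^0}dt,\qquad\|\Delta\|\le e^{-T},
\end{equation}
where $X$ and $\Delta$ are self-adjoint.

\noindent\emph{Step 2. The mean.} Cyclicity of the trace and the two continuity equations imply
\[
\tau\big((j_x-j_{x+1})q_0\big)=-\tau\big(h_x(k_0-k_1)\big)=\tau\big((h_{x-1}-h_x)k_0\big).
\]
We multiply by $x$ and sum over $x\in\Z$. Only finitely many terms are nonzero, because the operators are traceless. The result is $\kappa=\sum_x\tau(h_xk_0)$. Thus $\tau(H_Bk_x)$ equals $0$ for the terms in the first sum defining $K$, and equals $\kappa$ for those in the second. Lemma \ref{lem:highT}(c) yields, for small $\beta$,
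\begin{equation}\label{eq:mean}
\av K\ge\kappa\beta T-C\beta^2T\ge\kappa\beta T/2 .
\end{equation}

\noindent\emph{Step 3. High moments.} The summands of $X$ do not commute, so their separate tail bounds do not directly give one for $X$. We use a weighted Schatten norm instead. Let $p=\lceil\beta^4T\rceil$ and $T\ge\beta^{-4}$, so that $p\le2\beta^4T\le s_0^2T$. Set
\[
\|Y\|_{\rho}=\|Y\rho^{1/2p}\|_{2p}.
\]
This is a norm, it is bounded by $\|Y\|$, and it is invariant under conjugation by $e^{itH^0}$. The Lieb--Thirring inequality \cite{LT76} states that $\Tr(S_1S_2S_1)^p\le\Tr S_1^pS_2^pS_1^p$ for $S_1,S_2\ge0$. For self-adjoint $Y$ it gives
\begin{equation}\label{eq:LT}
\|Y\|_\rho^{2p}=\Tr\big(\rho^{1/2p}Y^2\rho^{1/2p}\big)^p\le\av{Y^{2p}} .
\end{equation}

For $l=0,\dots,p-1$ let $X_l=\rho^{-l/2p}X\rho^{l/2p}$. Then
\[
X^p\rho^{1/2}=(X_0\rho^{1/2p})(X_1\rho^{1/2p})\cdots(X_{p-1}\rho^{1/2p}),
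\]
so H\"older's inequality gives $\|X^p\rho^{1/2}\|_2\le\prod_l\|X_l\|_\rho$. We have $X_l=e^{sH_B}Xe^{-sH_B}$ with $s=\beta l/2p\in[0,\beta]$. Since $H_B$ commutes with $H^0$, the triangle inequality and Lemma \ref{lem:highT}(a) imply
\[
\|X_l\|_\rho\le\sum_{Y\in\{G,K\}}\|e^{sH_B}Y^\circ e^{-sH_B}\|_\rho\le\sum_{Y\in\{G,K\}}\Big(\|Y^\circ\|_\rho+\beta\|i[H_B,Y]\|_\rho+C\beta^2L\Big).
\]
The local sums $i[H_B,Y]$ have mean zero in the state $\rho$, and $\sqrt{pL}\le C\beta^2T$. By \eqref{eq:LT} and Lemma \ref{lem:highT}(e), there is therefore a constant $C_1\ge1$ with
\begin{equation}\label{eq:moments}
\|X^p\rho^{1/2}\|_2\le(C_1\beta^2T)^p\qquad\text{and}\qquad\av{(G^\circ)^{2p}}\le(C_1\beta^2T)^{2p}.
\end{equation}

To include $\Delta$, choose $C_2\ge1$ with $\|X\|+\|\Delta\|\le C_2T$. If $\beta$ is so small that $2\beta^4\log(C_2/\beta^2)\le1$, then
\[
\|(X+\Delta)^p-X^p\|\le p\,e^{-T}(C_2T)^{p-1}\le e^{-T}(C_2T)^p\le(\beta^2T)^p .
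\]
Together with \eqref{eq:moments} this gives
\begin{equation}\label{eq:moments2}
\av{(X+\Delta)^{2p}}=\|(X+\Delta)^p\rho^{1/2}\|_2^2\le(2C_1\beta^2T)^{2p}.
\end{equation}

\noindent\emph{Step 4. Conclusion.} By \eqref{eq:decomp} and \eqref{eq:mean},
\[
U^*(1-F)U\le\one(X+\Delta\le-\kappa\beta T/4).
\]
Markov's inequality, \eqref{eq:moments} and \eqref{eq:moments2} bound both probabilities in the lemma by $(8C_1\beta/\kappa)^{2p}$. For $\beta\le\kappa/(8eC_1)$ this is at most $e^{-2p}\le e^{-2\beta^4T}$.
\end{proof}

\subsection{Transfer of energy}
We now deduce that the energy of $A$ at time $T$ is atypical for the maximally mixed state.

\begin{proof}[Proof of Proposition \ref{prop:cooling}]
Fix $\beta\le s_0$ as in Lemma \ref{lem:test}. From now on, constants may depend on $\beta$. Let $u=\beta^3T/5$ and $E=\av{H_B}$, and define the commuting projections
\begin{align*}
\Pi&=\one(|H_A|>u),& P&=(1-\Pi)\,\one(|H_B-E|\le u),\\
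P_1&=\one(|H^0-E|\le3u),& P_2&=\one(|H_B-E|\le4u).
\end{align*}
Since $\av{H_A}=0$, Lemma \ref{lem:highT}(d) gives
\begin{equation}\label{eq:typical}
d^{-L}\rank\Pi=\av\Pi\le\av{1-P}=\|(1-P)\rho^{1/2}\|_2^2\le4e^{-cT},
\end{equation}
where the rank is taken on the Hilbert space of $A$.

Next we use that $H^0$ is almost conserved, as in \cite{AKL16}. On the range of $P$ we have $|H^0-E|\le2u$. Hence Lemma \ref{lem:highT}(b) implies
\[
\|\one(H^0>E+3u)\,UP\|\le e^{-s_0(E+3u)}\,\|e^{s_0H^0}Ue^{-s_0H^0}\|\,e^{s_0(E+2u)}\le Ce^{-s_0u}.
\]
The lower tail is treated with $-s_0$ in place of $s_0$. Therefore
\begin{equation}\label{eq:conserve}
\|(1-P_1)UP\|\le Ce^{-cT}.
\end{equation}

The definition of $\rho$ gives $P_2\le Ze^{\beta(E+4u)}\rho$ and $\|P\rho^{1/2}\|^2\le Z^{-1}e^{-\beta(E-u)}$. Since $\|P_2F\|_2^2=\Tr[FP_2F]$, Lemma \ref{lem:test} yields
\begin{equation}\label{eq:volume}
\|P_2FUP\rho^{1/2}\|_2^2\le\|P_2F\|_2^2\,\|P\rho^{1/2}\|^2\le e^{5\beta u}\Tr[F\rho]\le e^{-\beta^4T}.
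\end{equation}

Finally, $(1-\Pi)P_1\le P_2$. Consequently,
\begin{align*}
\|(1-\Pi)U\rho^{1/2}\|_2&\le\|(1-P_1)U\rho^{1/2}\|_2+\|P_2U\rho^{1/2}\|_2\\
&\le2\|(1-P)\rho^{1/2}\|_2+\|(1-P_1)UP\|\\
&\qquad+\|P_2FUP\rho^{1/2}\|_2+\|(1-F)U\rho^{1/2}\|_2 .
\end{align*}
The four terms are bounded by $Ce^{-cT}$ in view of \eqref{eq:typical}, \eqref{eq:conserve}, \eqref{eq:volume} and Lemma \ref{lem:test}, respectively. The square of the left-hand side is $\Tr[(1-\Pi)U\rho U^*]$. The rank bound is contained in \eqref{eq:typical}, and the prefactors are absorbed by taking $c_0$ small and $T_0$ large.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{The protocol for ballistic chains}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
We use the notation of Section \ref{sec:cooling} and put $w=d^N$. Let $T$ be an integer with
\begin{equation}\label{eq:Tlarge}
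T\ge\max\{T_0,n,N\}\qquad\text{and}\qquad e^{c_0T/2}\ge2w^2 .
\end{equation}
We identify the wire with the last $N$ sites of $A$. The other $L-N$ sites of $A$ form Alice's system $\cA$, of dimension $D=d^L/w$. Bob's system $\cB$ consists of the sites of $B$ and an ancilla, and it starts in a purification of the restriction of $\rho$ to $B$. Let $V_{\rm A}$ be the sum of the terms $h_x$ of $H$ which involve one of Alice's sites, and let $V_{\rm B}=h_0+H_B$. Then \eqref{eq:protocol} equals $H$, and running it for time $T$ defines a round $\cU$.

We first construct $\cE$. Each vector of $\cA\otimes\cW$ has Schmidt rank at most $w$. Hence the range of $\Pi$ is contained in $\cE\otimes\cW$ for a subspace $\cE\subset\cA$ with
\[
1\le\dim\cE\le w\rank\Pi\le w^2e^{-c_0T}D .
\]

To construct $\cS$, consider the positive operator $\Xi=\cU^*(1-P_\cE)\cU$ on $\cA\otimes\cW$. Since $1-P_\cE\le1-\Pi$, Proposition \ref{prop:cooling} gives
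\[
\Tr\Xi=d^L\Tr[(1-P_\cE)U\rho U^*]\le Dwe^{-c_0T}.
\]
Let $\cS$ be the spectral subspace of the partial trace $\Tr_\cW\Xi$ for the interval $[0,2we^{-c_0T}]$. Then $\dim\cS\ge D/2$. Write a unit vector of $\cS\otimes\cW$ as $\xi=\sum_{i=1}^w\xi_i\otimes e_i$, with an orthonormal basis $(e_i)$ of $\cW$. We have
\[
\|\Xi^{1/2}\xi\|\le\sum_i\|\Xi^{1/2}(\xi_i\otimes e_i)\|\le\sum_i\langle\xi_i,(\Tr_\cW\Xi)\xi_i\rangle^{1/2}\le\big(2w^2e^{-c_0T}\big)^{1/2}.
\]
By \eqref{eq:Tlarge}, condition \eqref{eq:round} holds with $\eta=e^{-c_0T/4}$, and $\dim\cS\ge e^{c_0T/2}\dim\cE$.

We now choose
\[
m=\lfloor e^{c_0T/2}\rfloor\ge e^{c_0T/4},\qquad R=\Big\lceil\frac4{c_0}\log\big(12\,d^{8M}\big)\Big\rceil .
\]
The number $R$ depends only on $h$. Since $d^{2N}\dim\cE\le d^{2MT}$ and $n\le T$, we get
\[
m^R\ge12^Td^{8MT}\ge6\cdot2^n\big(d^{2N}\dim\cE\big)^4 .
\]
Proposition \ref{prop:pump} provides a protocol of duration $R(T+1)+1$ with error at most $R^2e^{-c_0T/2}$. For $T=\lceil C(n+N+\log\frac1\varepsilon)\rceil$ with $C$ large, \eqref{eq:Tlarge} holds and the error is at most $\varepsilon$.
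\end{proof}

\subsection{Lower bounds on the transmission time}
Cut the wire at a bond. The \emph{left part} consists of Alice's system and the sites to the left of the cut, and the \emph{right part} consists of the other sites and Bob's system. For an operator $X$ on both parts let
\[
\|X\|_\otimes=\inf\Big\{\sum_i\|X_i'\|\,\|X_i''\|:\ X=\sum_iX_i'\otimes X_i''\Big\}.
\]
This norm is submultiplicative. Suppose that a time-dependent Hamiltonian is the sum of a self-adjoint term on the left part, a self-adjoint term on the right part, and a remainder $Y(s)$. The Dyson series in $Y$ shows that its propagator $V$ over $[0,t]$ satisfies
\begin{equation}\label{eq:dyson}
\|V\|_\otimes\le\exp\int_0^t\|Y(s)\|_\otimes\,ds .
\end{equation}

For Theorem \ref{thm:free} we need a directed version. Consider a finite product of contractions, each of which acts either on the left part, or on the right part together with some of the left sites. Its \emph{cost} is the number of left sites involved in the factors of the second kind, counted with multiplicity. Define
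\[
\|X\|_\to=\inf\Big\{\sum_i|\alpha_i|\,d^{\,m_i}:\ X=\sum_i\alpha_iX_i,\ X_i\text{ a product of cost }m_i\Big\}.
\]
This norm is also submultiplicative, and $\|X\|_\to\le\|X\|_\otimes$. More generally, if $\|\cdot\|_\otimes'$ refers to the cut moved $m$ sites to the left, then
\begin{equation}\label{eq:shift}
\|X\|_\to\le d^{\,m}\|X\|_\otimes' .
\end{equation}
The next lemma is a version of the bound of Nayak and Salzman \cite{NS06} for linear combinations of protocols. Related bounds for bipartite interactions appear in \cite{BHLS03,HL24}.

\begin{lemma}\label{lem:converse}
If a protocol with propagator $V$ sends $n$ qubits with error at most $\varepsilon$, then $2^n\sqrt{1-\varepsilon}\le\|V\|_\to$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the initial vector in which the wire is in a pure product state and the message is in a maximally entangled state $\Phi$ with an $n$-qubit reference. Let $X$ be a product of cost $m$, and apply its factors to $\Psi$ one at a time. We keep track of a bound
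\[
\sigma\le\lambda\,1_{\rm ref}\otimes\omega,\qquad\omega\ge0,\quad\Tr\omega\le1,
\]
for the unnormalized state $\sigma$ of the reference and the right part. Initially it holds with $\lambda=2^{-n}$.

A contraction on the left part can only decrease $\sigma$. Now consider a factor which acts on the right part and a set $S$ of left sites. Averaging over the $d^{2|S|}$ Weyl unitaries on $S$ shows that the joint state of the reference, the right part and $S$ is at most $d^{|S|}\sigma\otimes1_S$. After applying the factor and tracing out $S$, we recover the bound with $\lambda d^{2|S|}$ in place of $\lambda$.

At the end, $\lambda=2^{-n}d^{2m}$. Let $P_\Phi$ project the reference and Bob's message register onto $\Phi$. Then $\|P_\Phi X\Psi\|^2\le2^{-n}\lambda=4^{-n}d^{2m}$. The triangle inequality gives $\sqrt{1-\varepsilon}\le\|P_\Phi V\Psi\|\le2^{-n}\|V\|_\to$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
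Consider a protocol of duration $t$ with error at most $\frac14$. Lemma \ref{lem:converse} and \eqref{eq:dyson}, applied at any bond, give
\[
3^{n/2}\le2^n\sqrt{3/4}\le e^{t\|h\|_\otimes}.
\]
Hence $t\ge cn$.

Next, regard Alice's system as a part of site $1$ and Bob's system as a part of site $N$. Let $y'$ flip Alice's first message qubit, and let $y$ project Bob's message register onto $|0\dots0\rangle$. The expectation of $y(t)$ is at least $\frac34$ for the message $|0\dots0\rangle$, and at most $\frac14$ for the flipped message. By \eqref{eq:LR},
\[
\tfrac12\le\|[y(t),y']\|\le Ce^{vt-N+1}.
\]
Thus $N\le vt+C$. Since $t\ge cn\ge c$, we conclude that $n+N\le Ct$.
\end{proof}

\subsection{The tight-binding chain}
Let $h$ be as in Theorem \ref{thm:free}. A Jordan--Wigner transformation starting from either end of an interval $I$ identifies $H_I$ with the second quantization of the adjacency matrix $\fh_I$ of $I$. The creation operators satisfy
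\[
\|c^*(f)\|=\|f\|,\qquad e^{isH_I}c^*(f)e^{-isH_I}=c^*(e^{is\fh_I}f),
\]
and $\|\fh_I\|\le2$. At the starting site $x$ we have $c^*(\delta_x)=\sigma^+_x$.

\begin{proof}[Proof of Theorem \ref{thm:free}]
\emph{Step 1. Modes which cross the wire.} Fix $N$, $0<a<2$ and $0<\theta<\frac12$. We use the round constructed in the proof of Theorem \ref{thm:main}, except that now $L=4T$ and Bob's sites start empty. Alice's sites are $A'=\{-L+1,\dots,-N\}$.

In Fourier space, $\fh_\Z$ is multiplication by $\lambda(p)=2\cos p$. Since $a<2$, there is a smooth real function $\chi$ with compact support in $(-2,2)$ such that $\sum_{l\in\Z}\chi(\lambda+2al)^2=1/(2a)$ for all $\lambda$. Put
\[
\phi_s(x)=\frac1{\sqrt{2\pi}}\int_{-\pi}^0e^{ipx+is\lambda(p)}\chi(\lambda(p))\sqrt{\lambda'(p)}\,dp .
\]
Then $e^{-it\fh_\Z}\phi_s=\phi_{s-t}$ and $\langle\phi_0,\phi_s\rangle=\int\chi(\lambda)^2e^{is\lambda}d\lambda$. Hence the vectors $\phi_s$ with $s\in\frac\pi a\Z$ are orthonormal.

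On the support of the integrand we have $v_0\le\lambda'(p)\le2$ for some $v_0>0$, and the derivative of the phase is $x+s\lambda'(p)$. Let $|s|\le T$. Repeated integration by parts shows that the $\ell^2$ norm of $\phi_s$ decays faster than any power of $T$ on each of the following sets:
\[
\{|x|>3T\};\qquad\{x>-N\}\ \text{ if }s\ge\theta T;\qquad\{x\le0\}\ \text{ if }s\le-\theta T .
\]
Let $\fs\subset\ell^2(A')$ be spanned by the restrictions of the $\phi_s$ with $s\in\frac\pi a\Z\cap[\theta T,(1-\theta)T]$. The first two estimates show that restricting these vectors to $A'$ causes a negligible error. The first estimate and Duhamel's formula show the same for replacing $\fh_\Z$ by $\fh_\Lambda$ up to time $T$. Using the third estimate for $\phi_{s-T}$, we obtain for large $T$
\begin{equation}\label{eq:modes}
\dim\fs\ge(1-2\theta)\frac{aT}\pi-1,\qquad\|1_{A'}e^{-iT\fh_\Lambda}f\|\le T^{-2}\|f\|\quad\text{for }f\in\fs .
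\end{equation}

\noindent\emph{Step 2. The lower bound on $Q_N$.} Start the Jordan--Wigner transformation at the left end of $\Lambda$. Let $\fs'$ be spanned by the $N$ vectors $1_{A'}e^{-iT\fh_\Lambda}\delta_x$ with $x$ in the wire. Let $\cS$ and $\cE$ be the Fock spaces over $\fs$ and $\fs'$, regarded as subspaces of $\cA$. Then $\dim\cS=2^{\dim\fs}$ and $\dim\cE\le2^N$.

The round maps $\cS\otimes\cW$ onto the Fock space over $e^{-iT\fh_\Lambda}(\fs\oplus\ell^2(W))$. The projection $1-P_\cE$ is bounded by the number of particles in $\ell^2(A')\ominus\fs'$. In any state of the former Fock space, the expectation of this number is at most the trace of the compression of $1_{A'}-P_{\fs'}$ to $e^{-iT\fh_\Lambda}(\fs\oplus\ell^2(W))$. The sites of the wire contribute zero to this trace. By \eqref{eq:modes}, condition \eqref{eq:round} therefore holds with $\eta^2=T^{-4}\dim\fs\le4T^{-3}$.

We apply Proposition \ref{prop:pump} with $R=1$ and $m=2^{\dim\fs-N}$. It shows that any $n\le\dim\fs-13N-3$ qubits can be sent in time $T+2$ with error at most $4T^{-3}$. Thus $Q_N\ge(1-2\theta)a/\pi$. Letting $\theta\to0$ and $a\to2$ gives $Q_N\ge2/\pi$.

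\noindent\emph{Step 3. The interior of the wire.} For the upper bound, fix $a>2$ and a large $T$. We return to the labels $W=\{1,\dots,N\}$ with $N\ge6$, and cut between $z=\lfloor N/2\rfloor$ and $z+1$. Let $I=\{2,\dots,N-1\}$ and $I'=\{2,\dots,z\}$. We claim that, uniformly in $N$,
\begin{equation}\label{eq:interior}
\|e^{-itH_I}\|_\to\le2^{\,aT/\pi+2\sqrt T+2}\qquad\text{for }0\le t\le T .
\end{equation}

Up to a product of unitaries on the two parts, $e^{-itH_I}$ is the propagator of $h_z$ in the interaction picture. With the Jordan--Wigner transformation of $I'$ starting at $z$, its generator is
\[
c^*(e^{is\fh_{I'}}\delta_z)\otimes y(s)+\text{h.c.},
\]
where $y(s)$ acts on the right part and has norm $1$.

Take a smooth $\chi_1$ which equals $1$ on $[-2,2]$ and has compact support in $(-a,a)$. Expanding $\chi_1(\lambda)e^{is\lambda}$ in a Fourier series on $[-a,a]$ gives
\[
e^{is\fh_{I'}}=\sum_{l\in\Z}\widehat\chi_1\Big(s-\frac{\pi l}a\Big)\,e^{i\pi l\fh_{I'}/a},\qquad\widehat\chi_1(s)=\frac1{2a}\int\chi_1(\lambda)e^{is\lambda}\,d\lambda .
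\]
The function $\widehat\chi_1$ decays rapidly. Keep only the terms with $-\sqrt T\le l\le aT/\pi+\sqrt T$. It follows that all vectors $e^{is\fh_{I'}}\delta_z$ with $0\le s\le T$ lie within $CT^{-2}$ of one subspace of $\ell^2(I')$, whose dimension $m$ is at most $aT/\pi+2\sqrt T+1$. This is the usual dimension count for band-limited signals, see \cite{LP62}.

Choose a unitary of $\ell^2(I')$ which maps this subspace onto the functions supported on the $m$ sites closest to the cut. Its second quantization acts on the left part, so conjugation by it preserves $\|\cdot\|_\to$. After the conjugation, the generator is
\[
c^*(f_s'+f_s'')\otimes y(s)+\text{h.c.},
\]
where $f_s'$ is supported on those $m$ sites, $f_s''$ is supported on the other sites, and $\|f_s''\|\le CT^{-2}$.

Now move the cut $m$ sites to the left. The term with $f_s'$ acts on the new right part. The operator $c^*(f_s'')\otimes y(s)$ is a tensor product across the new cut, because it acts on the $m$ sites as their parity. By \eqref{eq:dyson} and \eqref{eq:shift},
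\[
\|e^{-itH_I}\|_\to\le2^me^{2C/T}.
\]
This proves \eqref{eq:interior} for large $T$.

\noindent\emph{Step 4. The ends of the wire.} Consider any protocol during a time interval of length $t\le T$. We pass to the interaction picture with respect to $H_I+V_{\rm A}+V_{\rm B}$, whose three terms act on different tensor factors. The propagator is the product of $e^{-itH_I}$, unitaries on the two parts, and the propagator $V'$ of $h_1+h_{N-1}$ in this picture.

With the Jordan--Wigner transformation of $I$ starting at site $2$, the term $h_1$ becomes
\[
y(s)\otimes c^*(e^{is\fh_I}\delta_2)+\text{h.c.},
\]
where now $y(s)$ acts on Alice's system and site $1$, and has norm $1$. The restriction of $e^{is\fh_I}\delta_2$ to $x\le z$ contributes a self-adjoint term on the left part. Its restriction to $x>z$ contributes a tensor product and its adjoint, each of norm at most $\sum_{l\ge z-1}(2T)^l/l!$. This bound tends to zero as $N\to\infty$, independently of the controls. The term $h_{N-1}$ is treated symmetrically. Hence \eqref{eq:dyson} gives $\|V'\|_\otimes\le2$ for $N\ge N_0(T)$.

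We divide a protocol of arbitrary duration $t$ into $\lceil t/T\rceil$ such intervals. Submultiplicativity, \eqref{eq:interior} and Lemma \ref{lem:converse} yield
\[
n+\tfrac12\log_2(1-\varepsilon)\le\Big\lceil\frac tT\Big\rceil\Big(\frac{aT}\pi+2\sqrt T+3\Big).
\]
Therefore $\limsup_NQ_N\le a/\pi+2T^{-1/2}+3T^{-1}$. Letting $T\to\infty$ and then $a\to2$ completes the proof.
\end{proof}

\appendix

\section{High-temperature estimates for local sums}\label{app}

Estimates of the following kind go back to Araki \cite{Ara69}. For the use of cluster expansions in quantum large deviations, see \cite{NR04}. We include a proof because we need bounds which are uniform over sums without translation invariance.

\begin{proof}[Proof of Lemma \ref{lem:highT}]
\emph{Step 1. Parts (a) and (b).} Let $y$ be supported on an interval of at most $2r+1$ sites, and let $H'$ be $H_B$ or $H^0$. Expand the nested commutators with $H'$ into commutators with single bonds. After $l-1$ commutators, each term is supported on an interval which meets at most $2r+l+1$ bonds. Hence
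\[
\|\operatorname{ad}_{H'}^l(y)\|\le(2\|h\|)^l\prod_{i=1}^l(2r+i+1)\,\|y\|\le C^l\,l!\,\|y\| .
\]
Summing the exponential series, we get for small $|s|$
\[
\|e^{sH'}ye^{-sH'}\|\le2\|y\|,\qquad\|e^{sH'}ye^{-sH'}-y-s[H',y]\|\le Cs^2\|y\| .
\]
The second bound gives (a). For (b), put $O(s)=e^{sH^0}e^{-sH}$. Then $O'(s)=-e^{sH^0}h_0e^{-sH^0}O(s)$, and there is a similar equation for $O(s)^{-1}$. By the first bound and Gr\"onwall's inequality, both operators have norm at most $e^{2\|h\||s|}$. Since $U$ commutes with $H$, we have $e^{sH^0}Ue^{-sH^0}=O(s)\,U\,O(s)^{-1}$, and (b) follows.

\noindent\emph{Step 2. Analyticity.} Write the two local sums as $H_B=\sum_xg^{(x)}$ and $Y=\sum_xy^{(x)}$. For $S\subset\Lambda$ and complex $\beta$, $s$ with $|\beta|,|s|\le2s_0$, let
\[
\mathcal Z(S)=\tau\Big(\exp\Big(-\beta\sum_{x\in S}g^{(x)}\Big)\exp\Big(s\sum_{x\in S}y^{(x)}\Big)\Big).
\]
Expand both exponentials, and let $\zeta(S)$ be the sum of the terms in which every index of $S$ occurs. Then
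\[
\mathcal Z(S)=\sum_{S'\subset S}\zeta(S'),\qquad|\zeta(S)|\le\vartheta^{|S|},\qquad\vartheta=e^{4bs_0}-1 .
\]
The function $\mathcal Z$ factorizes over sets at distance greater than $2r$. By inclusion and exclusion, so does $\zeta$.

Call a nonempty set $S$ a \emph{cluster} if its consecutive elements differ by at most $2r$. Put $\mathcal Z_i=\mathcal Z(\{x\in\Lambda:x\le i\})$, so that $\mathcal Z_i=1$ for $i\le-L$. Splitting off the cluster which contains $i$ gives
\[
\mathcal Z_i=\mathcal Z_{i-1}+\sum_{S\text{ cluster},\ \max S=i}\zeta(S)\,\mathcal Z_{\min S-2r-1}.
\]
Choose $s_0$ so small that $2r4^r\vartheta\le\frac13$. We show by induction that $|\mathcal Z_i/\mathcal Z_{i-1}-1|\le\frac12$. The sum contains at most $(2r)^{l}$ clusters with $l$ elements. For each of them $(i-1)-(\min S-2r-1)\le2rl$, so the induction hypothesis gives $|\mathcal Z_{\min S-2r-1}/\mathcal Z_{i-1}|\le4^{rl}$. Thus
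\[
|\mathcal Z_i/\mathcal Z_{i-1}-1|\le\sum_{l\ge1}(2r4^r\vartheta)^l\le\tfrac12 .
\]
It follows that $\mathcal F(\beta,s)=\sum_{i\in\Lambda}\log(\mathcal Z_i/\mathcal Z_{i-1})$ is an analytic logarithm of $\mathcal Z(\Lambda)$, with $|\mathcal F|\le2L$ and $\mathcal F(0,0)=0$. By Cauchy's estimates, its derivatives up to third order are bounded by $CL$ for $|\beta|,|s|\le s_0$.

\noindent\emph{Step 3. Parts (c)--(e).} For real arguments,
\[
\av{e^{sY}}=e^{\mathcal F(\beta,s)-\mathcal F(\beta,0)},\qquad\av Y=\partial_s\mathcal F(\beta,0).
\]
We have $\partial_s\mathcal F(0,0)=\tau(Y)$. Since $\tau(H_B)=0$, we also have $\partial_\beta\partial_s\mathcal F(0,0)=-\tau(H_BY)$. Taylor's formula in $\beta$ proves (c). Taylor's formula in $s$ gives
\[
\av{e^{sY^\circ}}\le e^{Cs^2L}\qquad\text{for }|s|\le s_0 .
\]
Part (d) follows from Markov's inequality, with $|s|$ a small constant multiple of $u/L$. For (e), we use $x^{2p}\le(2p)!\,s^{-2p}\cosh(sx)$ with $s=\sqrt{p/L}\le s_0$. This gives
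\[
\av{(Y^\circ)^{2p}}\le(2p)^{2p}(L/p)^pe^{Cp}=(4e^{C}pL)^p ,
\]
which completes the proof.
\end{proof}

\end{document}
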